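\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\Pic{\mathrm{Pic}}
\def\l{{\underline l}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomological rank functions]{A short proof of the structure theorem for cohomological rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
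We give an elementary proof of the theorem of Jiang and Pareschi on the cohomological rank functions of a complex of coherent sheaves on an abelian variety. The transformation formula is obtained from the K\"unneth formula by a change of variables. Continuity is obtained, for all complexes and all degrees at once, from one surjection between complexes of finite-dimensional vector spaces.
\end{abstract}

\maketitle
\setlength{\parskip}{.08in}

\section*{Introduction}

In \cite{JP} Z. Jiang and G. Pareschi, building on work of Barja, Pardini and Stoppino \cite{BPS}, attach to a bounded complex $\F$ of coherent sheaves on a polarized abelian variety $(A,\l)$ its \emph{cohomological rank functions}
\[h^i_\F:\mathbb Q\rightarrow\mathbb Q^{\ge 0}\]
(see Definition \ref{def}). The number $h^i_\F(x)$ is the generic dimension of the $i$-th hypercohomology of $\F$ twisted by the fractional class $x\l$. This note gives a short proof of their main structure theorem for these functions.

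The ground field is algebraically closed of characteristic zero, and $g=\dim A\ge1$. Let $L$ be a line bundle representing $\l$ and let $\varphi_\l:A\to\widehat A$ be the associated isogeny. We write $\mu_b$ for multiplication by $b$ on $A$, $\Phi_\cP$ for the Fourier-Mukai functor of the Poincar\'e bundle, and $\chi_\G(t)$ for the Hilbert polynomial of $\G$ with respect to $\l$.

\begin{theoremalpha}[{\cite[Theorem A]{JP}}]\label{main}
Let $\F\in\mathrm D^b(A)$ and $i\in\mathbb Z$. Given $x_0=\frac ab\in\mathbb Q$, put $\F_0=\mu_b^*\F\otimes L^{ab}$ and
\[\G^-=\varphi_\l^*R^i\Phi_\cP(\F_0),\qquad \G^+=\varphi_\l^*R^{g-i}\Phi_{\cP^\vee}(\F_0^\vee).\]

\noindent\emph{(1) (Corollaries \ref{sides} and \ref{endpoints}.)} For some $\epsilon>0$ the function $h^i_\F$ agrees on $(x_0-\epsilon,x_0]$ with $P^-$ and on $[x_0,x_0+\epsilon)$ with $P^+$, where $P^\pm\in\mathbb Q[x]$ are the polynomials of degree $\le g$ given by
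\begin{equation}\label{polys}
P^\pm(x)=\frac{\bigl(\pm(x-x_0)\bigr)^g}{\chi(\l)}\;\chi_{\G^\pm}\Bigl(\frac{\pm1}{b^2(x-x_0)}\Bigr).
\end{equation}

\noindent\emph{(2) (Proposition \ref{jump}.)} If $h^i_\F$ is of class $\mathcal C^k$ but not $\mathcal C^{k+1}$ at $x_0$, then the jump locus
\[J=\{\alpha\in\widehat A\>|\>h^i(\F_0\otimes P_\alpha)>h^i_{gen}(\F_0)\}\]
is non-empty and has codimension at most $k+1$.

\noindent\emph{(3) (Theorem \ref{lipschitz}.)} The function $h^i_\F$ is the restriction of a continuous, in fact locally Lipschitz, function $\mathbb R\to\mathbb R^{\ge0}$.
\end{theoremalpha}

In \cite{JP} items (1) and (2) rest on a transformation formula (Proposition \ref{transform} below), which is proved there by means of Mukai's equivalence. Alvarado and Pareschi \cite[\S2]{AP} later derived it from the theory of semihomogeneous bundles. Item (3) is the longest part of the original proof. It is first established for pure sheaves, by induction on the dimension of the support. This uses a vanishing theorem which is uniform over general complete intersections, and the integration of the one-sided derivatives provided by (1). It is then extended to all sheaves through the torsion filtration, and finally, in outline, to complexes through rank functions attached to the pages of a spectral sequence.

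On abelian surfaces there is another approach, by stability conditions (Lahoz-Rojas \cite{LR}), and the functions are now known to be piecewise polynomial (Lahoz \cite{La}, Polishchuk \cite{Po}). Huang, Jiang, Lahoz and Yang \cite{HJLY} show that this fails in every dimension $\ge3$, so (3) cannot come from a global form of (1). In their Appendix A they also prove continuity and semiconvexity in any dimension and characteristic. In particular the local Lipschitz property is not a new statement.

The present proof consists of two independent observations.

\noindent\textbf{Completing the square.} The transformation formula is the identity
\[2a(bu)(u+v)-ab(u+v)^2=ab\,u^2-ab\,v^2,\]
read as an isomorphism of line bundles on $A\times A$ and followed by the K\"unneth formula. We need neither semihomogeneous bundles nor the fact that $\Phi_\cP$ is an equivalence.

\noindent\textbf{Resolving by negative line bundles.} If $\F$ is resolved by sums of very negative powers of $L$, the hypercohomology of each twist in a given range is computed by a complex of vector spaces whose dimensions are explicit polynomials in the twist. Increasing the twist replaces this complex by a quotient complex. So the cohomology cannot change by more than the terms do, and this is (3). No induction on the support, choice of general divisors or convexity is involved, and complexes are treated exactly as sheaves.

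Both observations have classical antecedents. Changes of variables on $A\times A$ are used for line bundles by Mumford \cite[\S16]{Mum} and Mukai \cite[\S3]{Muk}. Comparing two twists by multiplying with a section is the starting point of the continuity proofs in \cite{Ku}, \cite{BPS} and \cite{JP}, and resolutions by sums of line bundles are a standard way to get uniform vanishing. The deduction of (1) from the transformation formula follows \cite{JP}. The comparison map in \S4 is also taken from there, although we use its cone instead of comparing Chern characters. Finally, we know \cite[Appendix A]{HJLY} only through its statement. We therefore make no comparison with its proof, which may overlap with our \S3.

\section{Notation and background material}

We choose $L$ symmetric, so that $\mu_b^*L\cong L^{b^2}$. Another choice would only translate $\G^\pm$ and $J$. The line bundle corresponding to $\alpha\in\widehat A$ is $P_\alpha$, and $P_{\varphi_\l(w)}=t_w^*L\otimes L^{-1}$. For $\F\in\mathrm D^b(A)$ we write $\cH^j(\F)$ for the cohomology sheaves, $h^j(\F)$ for the dimension of the hypercohomology, and $\F^\vee=R\mathcal Hom(\F,\OO_A)$. The following standard facts will be used.

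\noindent - \emph{Generic ranks.} For a bounded coherent complex $\E$ on an abelian variety $B$, let $h^i_{gen}(\E)$ be the minimum of $h^i(\E\otimes P)$ over $P\in\Pic^0B$. By semicontinuity it is attained on a dense open set. If $f:B'\to B$ is an isogeny, then
\begin{equation}\label{isogeny}
h^i_{gen}(f^*\E)=\deg f\cdot h^i_{gen}(\E).
\end{equation}
This follows from the projection formula, because $f^*:\Pic^0B\to\Pic^0B'$ is onto and $f_*\OO_{B'}$ is a direct sum of $\deg f$ elements of $\Pic^0B$.

\noindent - \emph{Powers of $L$} (\cite[\S16]{Mum}). For $n\neq0$ the bundle $L^n\otimes P_\alpha$ has a single non-zero cohomology group. It has dimension $|n|^g\chi(\l)$, and lies in degree $0$ if $n>0$ and in degree $g$ if $n<0$.

\noindent - \emph{The Mumford bundle} (\cite[\S\S6,8]{Mum}). Let $p,q:A\times A\to A$ be the projections and
\begin{equation}\label{mumford}
\Lambda:=(1\times\varphi_\l)^*\cP\cong(p+q)^*L\otimes p^*L^{-1}\otimes q^*L^{-1}.
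\end{equation}
By the theorem of the cube, $(f_1,f_2)^*\Lambda$ is additive in each of the homomorphisms $f_1,f_2:B\to A$. The restriction of $\Lambda$ to the diagonal is $L^2$.

\noindent - \emph{Hilbert polynomials.} By Riemann-Roch $\chi_\F(t)=\int_A\mathrm{ch}(\F)e^{t\l}$. This polynomial is additive on exact triangles, and its degree is at most the dimension of the support of $\F$.

\noindent - \emph{Duality.} Serre duality gives $h^i(\F)=h^{g-i}(\F^\vee)$, and hence $\chi_{\F^\vee}(t)=(-1)^g\chi_\F(-t)$. Grothendieck duality for the projection $A\times\widehat A\to\widehat A$ gives (\cite[(3.8)]{Muk})
\begin{equation}\label{duality}
\Phi_\cP(\F)^\vee\cong\Phi_{\cP^\vee}(\F^\vee)[g].
\end{equation}

\noindent - \emph{Resolutions.} Fix an integer $N$. Every coherent sheaf is a quotient of some $(L^{-n})^{\oplus r}$ with $n>N$. Hence, by the usual construction of left resolutions (dual to \cite[Lemma I.4.6]{Ha}), each $\F\in\mathrm D^b(A)$ is quasi-isomorphic to a bounded above complex $E^\bullet$ with
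\begin{equation}\label{resolution}
E^j=(L^{-n_j})^{\oplus r_j},\qquad n_j>N.
\end{equation}
If $\F$ is a sheaf, we can take $E^j=0$ for $j>0$. We will apply the spectral sequence
\begin{equation}\label{spectral}
H^k(A,E^j)\Rightarrow H^{j+k}(A,E^\bullet)
\end{equation}
to pullbacks and twists of such complexes. It converges even if $E^\bullet$ is unbounded on the left, since it comes from the \v Cech double complex of a finite affine cover, which has finitely many rows.

\section{Cohomological rank functions and the transformation formula}

In this section we compute the rank functions near $\pm\infty$, and then move this information to the two sides of a rational point.

\begin{definition}[{\cite[Definition 2.1]{JP}}]\label{def}
Let $\F\in\mathrm D^b(A)$ and $x\in\mathbb Q$. For an integer $b\ne0$ such that $bx\in\mathbb Z$, set
\[\F_{b,x}=\mu_b^*\F\otimes L^{b^2x}\qquad\hbox{and}\qquad h^i_\F(x)=b^{-2g}\,h^i_{gen}(\F_{b,x}).\]
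\end{definition}

Since $\mu_c^*\F_{b,x}\cong\F_{bc,x}$, formula (\ref{isogeny}) shows that $h^i_\F(x)$ is independent of $b$. If $\F_0=\F_{b,x_0}$, then $(\F_0)_{c,\,b^2(x-x_0)}\cong\F_{bc,x}$ for $c$ divisible enough. Therefore
\begin{equation}\label{shift}
h^i_\F(x)=b^{-2g}\,h^i_{\F_0}\bigl(b^2(x-x_0)\bigr).
\end{equation}

\begin{lemma}\label{infinity}
Let $\K\in\mathrm D^b(A)$. For all sufficiently large $t\in\mathbb Q$
\[h^i_\K(t)=\chi_{\cH^i(\K)}(t)\qquad\hbox{and}\qquad h^{g+i}_\K(-t)=\chi_{\cH^{-i}(\K^\vee)}(t).\]
\end{lemma}

\begin{proof}
Let $\G$ be a coherent sheaf, resolved as in (\ref{resolution}), and let $t>\max\{n_j\,|\,-g<j\le0\}$. For $-g<j\le 0$ and all $b$ and $\alpha$, the sheaf $(E^j)_{b,t}\otimes P_\alpha$ is a sum of ample line bundles, so it has no higher cohomology. The terms with $j\le -g$ do not contribute to positive degrees in (\ref{spectral}). Hence $\G_{b,t}\otimes P_\alpha$ has no higher cohomology, and by Riemann-Roch its $h^0$ is $b^{2g}\chi_\G(t)$.

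For large $t$ this applies to all the cohomology sheaves of $\K$. As $\mu_b$ is flat, we get
\[H^i(\K_{b,t}\otimes P_\alpha)=H^0(\cH^i(\K)_{b,t}\otimes P_\alpha),\]
and the first equality follows. The second is the first one for $\K^\vee$, because $h^{g+i}_\K(-t)=h^{-i}_{\K^\vee}(t)$ by Serre duality.
\end{proof}

\begin{proposition}\label{transform}
Let $\F\in\mathrm D^b(A)$ and $\K=\varphi_\l^*\Phi_\cP(\F)$. Let $x\neq0$ be rational, and put $e=0$ if $x<0$ and $e=g$ if $x>0$. Then\,\footnote{For $x>0$, Serre duality and (\ref{duality}) turn the right-hand side into $\frac{x^g}{\chi(\l)}h^{g-i}_{\varphi_\l^*\Phi_{\cP^\vee}(\F^\vee)}(\frac1x)$, which is the form used in \cite[Proposition 2.3]{JP}.}
\[h^i_\F(x)=\frac{|x|^g}{\chi(\l)}\;h^{i+e}_\K\Bigl(-\frac1x\Bigr).\]
\end{proposition}

\begin{proof}
Write $x=\frac ab$ with $b>0$. We compute in two ways the generic cohomology of the complex
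\[\E=p^*\F\otimes\Lambda^a\otimes q^*L^{-ab}\]
on $A\times A$.

First we push forward. Flat base change and the projection formula give $Rq_*\E\cong\mu_a^*\K\otimes L^{-ab}=\K_{a,-1/x}$. By (\ref{mumford}), pulling back $\E$ by the translation by $(0,w)$ tensors it with $P_{a\varphi_\l(w)}\boxtimes P_{-ab\varphi_\l(w)}$. Since $a\varphi_\l$ is onto, every twist of $\E$ by an element of $\Pic^0(A\times A)$ is a translate of some $\E\otimes q^*P_\beta$. So only the latter twists are needed to compute the minimum, and
\begin{equation}\label{first}
h^{i+e}_{gen}(\E)=h^{i+e}_{gen}(Rq_*\E)=a^{2g}\,h^{i+e}_\K(-1/x).
\end{equation}

Next we pull back by the isogeny $\sigma(u,v)=(bu,u+v)$, of degree $b^{2g}$. The biadditivity of $\Lambda$ and (\ref{mumford}) give
\[\sigma^*\Lambda\cong p^*L^{2b}\otimes\Lambda^b,\qquad \sigma^*q^*L\cong p^*L\otimes q^*L\otimes\Lambda.\]
Thus $\Lambda$ cancels in $\sigma^*\E$, and
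\[\sigma^*\E\cong(\mu_b^*\F\otimes L^{ab})\boxtimes L^{-ab}=\F_{b,x}\boxtimes L^{-ab}.\]
Each $L^{-ab}\otimes P_\beta$ has cohomology only in degree $e$, of dimension $|ab|^g\chi(\l)$. By (\ref{isogeny}) and the K\"unneth formula,
\begin{equation}\label{second}
h^{i+e}_{gen}(\E)=b^{-2g}\,h^{i+e}_{gen}(\sigma^*\E)=|ab|^g\chi(\l)\,h^i_\F(x).
\end{equation}
The statement follows by comparing (\ref{first}) and (\ref{second}).
\end{proof}

\begin{corollary}\label{sides}
In the notation of Theorem \ref{main}, there is $\epsilon>0$ such that $h^i_\F=P^-$ on $(x_0-\epsilon,x_0)\cap\mathbb Q$ and $h^i_\F=P^+$ on $(x_0,x_0+\epsilon)\cap\mathbb Q$. Both $P^-$ and $P^+$ are rational polynomials of degree $\le g$.
\end{corollary}

\begin{proof}
Let $\K=\varphi_\l^*\Phi_\cP(\F_0)$. By the flatness of $\varphi_\l$ and (\ref{duality}),
\begin{equation}\label{Gpm}
\G^-=\cH^i(\K),\qquad\G^+=\cH^{-i}(\K^\vee).
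\end{equation}
For small rational $y>0$, Proposition \ref{transform} and Lemma \ref{infinity} therefore give
\[h^i_{\F_0}(\pm y)=\frac{y^g}{\chi(\l)}\,\chi_{\G^\pm}\Bigl(\frac1y\Bigr).\]
The right-hand side is a rational polynomial of degree $\le g$ in $y$, because $\chi_{\G^\pm}$ is one. Now put $\pm y=b^2(x-x_0)$ and use (\ref{shift}).
\end{proof}

\section{Extension to the real line}

Here we prove item (3) of Theorem \ref{main}. From the previous section the proof uses only Definition \ref{def}.

\begin{theorem}\label{lipschitz}
Let $\F\in\mathrm D^b(A)$ and $i,N\in\mathbb Z$. Choose a resolution $E^\bullet$ of $\F$ as in \emph{(\ref{resolution})}, put $m=i-g$, and let
\[Q(t)=\chi(\l)\bigl(r_m(n_m-t)^g+r_{m+1}(n_{m+1}-t)^g\bigr).\]
Then, for all rational numbers $x<y\le N$,
\begin{equation}\label{estimate}
|h^i_\F(x)-h^i_\F(y)|\le Q(x)-Q(y).
\end{equation}
Consequently $h^i_\F$ extends to a locally Lipschitz function $\mathbb R\to\mathbb R^{\ge0}$.
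\end{theorem}

\begin{proof}
Let $b$ be a common denominator of $x$ and $y$, and choose $\alpha\in\widehat A$ computing both $h^i_{gen}(\F_{b,x})$ and $h^i_{gen}(\F_{b,y})$. For $t\in\{x,y\}$ consider the complex of vector spaces $V^\bullet_t$ with terms
\[V^j_t=H^g\bigl(A,\ \mu_b^*E^j\otimes L^{b^2t}\otimes P_\alpha\bigr).\]
The sheaf in this formula is a sum of $r_j$ copies of $L^{-b^2(n_j-t)}\otimes P_\alpha$, and $n_j>t$. So it has no cohomology outside degree $g$, and (\ref{spectral}) has a single non-zero row. Hence
\[\dim V^j_t=b^{2g}\chi(\l)\,r_j(n_j-t)^g,\qquad \dim H^m(V_t^\bullet)=b^{2g}\,h^i_\F(t).\]

Multiplication by any non-zero section of the ample line bundle $L^{b^2(y-x)}$ defines a map of complexes $V_x^\bullet\to V_y^\bullet$. It is surjective in each degree, since the cokernel of the underlying map of sheaves is supported on a divisor and so has no $H^g$. Let $W^\bullet$ be its kernel. The exact sequence
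\[H^m(W^\bullet)\to H^m(V_x^\bullet)\to H^m(V_y^\bullet)\to H^{m+1}(W^\bullet)\]
gives
\[b^{2g}\,|h^i_\F(x)-h^i_\F(y)|\le\dim W^m+\dim W^{m+1}=b^{2g}\bigl(Q(x)-Q(y)\bigr),\]
which is (\ref{estimate}). The polynomial $Q$ does not depend on $x$, $y$ or $b$, and $N$ is arbitrary. Thus $h^i_\F$ is Lipschitz on every bounded subset of $\mathbb Q$, and the last assertion follows.
\end{proof}

From now on $h^i_\F$ denotes the extended function. Passing to the limit in Corollary \ref{sides} completes the proof of item (1):

\begin{corollary}\label{endpoints}
The equalities of Corollary \ref{sides} hold on the real intervals $(x_0-\epsilon,x_0]$ and $[x_0,x_0+\epsilon)$. In particular $P^-(x_0)=P^+(x_0)=h^i_\F(x_0)$.\qed
\end{corollary}

\begin{remark}
Let $n$ be the dimension of the support of $\F\neq0$. By Lemma \ref{infinity}, near each of $\pm\infty$ the function $h^i_\F$ is a polynomial of degree $\le n$. By continuity, $h^i_\F(x)\le c\,(1+|x|)^n$ on $\mathbb R$ for some constant $c$. This is the order of growth recorded in \cite[Theorem 3.2]{JP}. The description of the constants given there is not part of Theorem \ref{main}, and we do not address it.
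\end{remark}

\section{Critical points and jump loci}

It remains to prove item (2). We keep the notation of Theorem \ref{main}. The point is that $P^--P^+$ is again given by a Hilbert polynomial, this time of a complex supported over the jump locus.

\begin{proposition}\label{jump}
If $J$ is empty then $P^-=P^+$. Otherwise $(x-x_0)^{\mathrm{codim}\,J}$ divides $P^--P^+$. In particular, if $h^i_\F$ is of class $\mathcal C^k$ but not $\mathcal C^{k+1}$ at $x_0$, then $J\ne\emptyset$ and $\mathrm{codim}\,J\le k+1$.
\end{proposition}

\begin{proof}
Represent $\K=\varphi_\l^*\Phi_\cP(\F_0)$ by a bounded complex of vector bundles $(K^\bullet,d)$. In view of (\ref{Gpm}), evaluating cocycles of the dual complex on cocycles of $K^\bullet$ defines a morphism
\[\G^+\to\mathcal Hom(\G^-,\OO_A)\to(\G^-)^\vee.\]
Let $C\in\mathrm D^b(A)$ be the cone of this composition.

We claim that $C$ vanishes on $U=A\smallsetminus\varphi_\l^{-1}(J)$. By base change, for each closed point $z\in A$
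\[h^i(\F_0\otimes P_{\varphi_\l(z)})=\mathrm{rk}\,K^i-\mathrm{rk}\,d^{i-1}(z)-\mathrm{rk}\,d^i(z).\]
On $U$ the left-hand side takes its generic value. Neither of the two ranks can exceed its generic value, so both are constant on $U$. Hence locally on $U$ we can write $K^i=B\oplus H\oplus B'$, where $B=\mathrm{im}\,d^{i-1}$, $B\oplus H=\ker d^i$, and $d^i$ embeds $B'$ as a direct summand of $K^{i+1}$. There $\G^-=H$ is locally free and evaluation identifies $\G^+$ with its dual. This proves the claim.

By Serre duality $\chi_C(t)=(-1)^g\chi_{\G^-}(-t)-\chi_{\G^+}(t)$, so (\ref{polys}) gives
\[P^-(x)-P^+(x)=\frac{(x-x_0)^g}{\chi(\l)}\;\chi_C\Bigl(\frac1{b^2(x-x_0)}\Bigr).\]
If $J$ is empty then $C=0$. Otherwise $\deg\chi_C\le\dim J$, and the right-hand side is divisible by $(x-x_0)^{g-\dim J}$. Finally, by Corollary \ref{endpoints}, the function $h^i_\F$ is of class $\mathcal C^k$ but not $\mathcal C^{k+1}$ at $x_0$ exactly when $P^--P^+$ has a zero of order $k+1$ at $x_0$.
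\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{example}
Take $\F=\OO_A$, $i=0$, $x_0=0$ and $b=1$. Then $J$ is the origin of $\widehat A$, while $P^-=0$ and $P^+(x)=\chi(\l)x^g$. So the exponent in Proposition \ref{jump} cannot be increased in general.
\end{example}

\begin{remark}
The characteristic was used only to justify (\ref{isogeny}). That equality holds in any characteristic: take generic ranks of cohomology sheaves in the isomorphism $\Phi_\cP(f^*\E)\cong\hat f_*\Phi_\cP(\E)$ of \cite[(3.4)]{Muk}, where $\hat f$ is the dual isogeny. The proofs above are therefore valid over any algebraically closed field. For the earlier results in positive characteristic see \cite[\S2]{Ca} and \cite[Appendix A]{HJLY}.
\end{remark}

\end{document}
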